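\documentclass[pre, twocolumn, amsmath, amssymb]{revtex4}

\newcommand{\avg}[1]{\left\langle#1\right\rangle}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\up}{\mathbf{u}_\perp}
\newcommand{\brho}{\boldsymbol{\rho}}
\newcommand{\bkap}{\boldsymbol{\kappa}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\mom}{\mathbf{m}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title{Exact determination of the diffusion constant from phase
derivatives\\ at any optical thickness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive a formula that gives the bulk diffusion constant of a scattering
material from the response of a single slab to small changes in the frequency
and the tilt of the incident field. The formula contains measured quantities
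only. Within radiative transfer theory it is exact for every optical
thickness, every phase function and every reflectivity of the flat surfaces,
with polarization included. Three incident beams suffice. If the thickness is
known, the transport mean free path, the energy velocity and the effective
refractive index follow as well. We extend the result to the diffusion tensor
of anisotropic media. For rough samples observed in transmission only, we prove
that a simpler formula has an error of second order in the ratio of mean free
path to thickness.
\end{abstract}
\maketitle

\section{Introduction}

Waves in a disordered material spread by diffusion, and the rate at which they
do so is one of the basic properties of the material. For light, the diffusion
constant $D$ is used to characterize paint, foam and biological tissue, and a
reduction of $D$ is a sign of approaching localization. The diffusion constant
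is defined for an infinite medium, but it is always measured on a finite
sample. The influence of the boundaries therefore has to be removed from the
data.

Vellekoop, Lodahl and Lagendijk \cite{VLL} extracted $D$ in five ways from the
amplitude and phase of transmitted light. All five rest on the diffusion
equation, and they require the thickness $L$, the transport mean free path
$\ell$ and two extrapolation lengths as input. The results agreed for
$L>2\ell$ and disagreed for the thinnest sample. Anisotropic scattering and
anisotropic diffusion were named as open difficulties.

The transverse spreading of a pulse is less sensitive to the boundaries
\cite{Page, Cherroret, Pattelli-imaging, Badon}. It is not independent of them,
however: simulations show that in thin slabs the spreading rate exceeds its
bulk value by an amount that depends on the index contrast and on the phase
function \cite{Pattelli-thin}. Such samples are now analyzed with Monte Carlo
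look-up tables, for which the thickness and the effective index must be
supplied \cite{Mazzamuto}. For anisotropic media, a diffusion model with
consistent boundary conditions has recently been worked out for
Henyey-Greenstein scattering \cite{Pini}.

Some exact relations are also available. Under diffuse illumination the mean
path length does not depend on the scattering strength
\cite{Blanco, Pierrat, Savo}; for that very reason it does not give $D$.
Explicit inverse solutions of the transport equation, including one for
nonuniform illumination \cite{Siewert}, express scattering coefficients through
the radiance at the boundaries of the medium \cite{McCormick}. Behind a
refracting surface part of this radiance is hidden by total internal
reflection. General reconstruction theorems \cite{Bal} rely on isolating the
unscattered and singly scattered light.

Here we show that the boundaries can be eliminated exactly. Let $t$ be the
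delay of the light that leaves the slab, $\brho$ its transverse displacement,
and $\bq_a$ and $\bq_b$ its transverse wave vectors on entry and on exit. Our
main result is
\begin{equation}
 D=\frac{1}{4\avg{t}}\left[\avg{\rho^2}
 +\frac{4\avg{\brho\cdot\bq_a}^2}{\avg{|\bq_b-\bq_a|^2}}\right],
 \label{eq:main}
\end{equation}
where the averages run over all incoming and outgoing channels. Every quantity
on the right is measured outside the sample. To our knowledge, no earlier
formula gives $D$ at arbitrary thickness without knowledge of the thickness,
the surfaces, the refractive index or the phase function.

The derivation uses several established ideas. A beam injected in direction
$\bu$ acts as a diffuse source displaced by $\ell\bu$, which is the basis of
oblique-incidence reflectometry in the diffusion approximation \cite{Wang}. The
same displacement underlies the $K$ integral of radiative transfer
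\cite{Chandrasekhar} and the corrector method of homogenization theory
\cite{BLP, KV}. Furthermore, specular walls do not change the in-plane
conductivity of a metal film \cite{Fuchs}. We combine these ideas into sum
rules for an open slab and solve the sum rules for $D$.

Section \ref{sec:theory} contains the derivation of Eq.\ \eqref{eq:main} and
its extensions. Section \ref{sec:experiment} lists what a measurement would
require; the paper itself is theoretical and reports no experiments or
simulations. In Section \ref{sec:results} we check the formula in two solvable
cases and compare it with existing methods. Section \ref{sec:conclusion}
concludes.

\section{Theory}\label{sec:theory}

\subsection{Transport in a slab}\label{sec:model}

A statistically homogeneous medium occupies $0\le z\le L$. We describe it by
the radiative transfer equation for polarized light
\cite{Chandrasekhar, Ryzhik}. This description applies when the mean free path
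and $L$ are large compared with the wavelength, and it omits interference
between different paths. Throughout the paper, ``exact'' means exact within
this description. We never use the diffusion approximation.

The transport equation is equivalent to a random walk. A photon has a direction
$\bu=(\up,\mu)$ and a coherency matrix $\sigma$, which is transverse to $\bu$
and has unit trace. Its transverse wave vector is $\bq=k\up$, where $k$ is the
unknown wave number in the medium. We make the following assumptions.

(i) The medium is reciprocal, lossless, and statistically invariant under
rotations and reflections. Collisions occur at a rate $1/\ell_s$ per unit
length. The phase matrix is bounded, and repeated collisions erase the memory
of direction and linear polarization. Otherwise the phase matrix is arbitrary.

(ii) The surfaces are flat, lossless and reciprocal. They conserve $\bq$ and do
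not mix $s$ and $p$ polarization. The reflectivities may depend in any way on
angle and polarization, may equal one over a range of angles, and may differ
between the two sides.

(iii) No light is trapped: the path length $s$ before escape has a bounded
second moment. This holds whenever each collision has a probability, bounded
away from zero, of being the last one.

With $g$ the mean cosine of the scattering angle and $v$ the energy velocity,
the bulk parameters are
\begin{equation}
 \ell=\ell_s/(1-g),\qquad D=v\ell/3 .
\end{equation}
The delay enters only through $\avg{t}=\avg{s}/v$. A dwell time in resonant
scatterers \cite{Albada} is thus included in $v$, because the mean number of
collisions is $\avg{s}/\ell_s$.

A channel $a$ is specified by a side of the slab, a wave vector $\bq_a$ and a
polarization. We write $\avg{\:}_a$ for the average over all light that results
from illuminating channel $a$, whether reflected, transmitted or unscattered.
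The symbol $\Delta$ denotes the value of a quantity on exit minus its value on
incidence.

Let $F(\brho,\bu,\sigma)$ grow at most quadratically with the displacement
$\brho$, and let $F^+$ be its mean value just after a collision. Along a path,
the mean change of $F$ per unit length is
\begin{equation}
 \cL F=\up\cdot\nabla_{\brho}F+(F^+-F)/\ell_s .
\end{equation}
If an encounter with a surface leaves the mean of $F$ unchanged, summing the
changes along the path gives
\begin{equation}
 \avg{\Delta F}_a=\avg{\int_0^s\cL F\,ds'}_a .\label{eq:balance}
\end{equation}
This is Dynkin's formula. It holds for paths cut off at any fixed length, and
assumption (iii) allows the cutoff to be removed by dominated convergence,
since $\rho\le s$.

\subsection{Phase derivatives}\label{sec:phase}

The averages of $t$ and $\brho$ are accessible to an interferometer. Let
$S_{ba}=\sqrt{T}e^{i\phi}$ be an element of the flux-normalized scattering
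matrix, with phases referred to the slab surfaces. We write
$S_{ba}(\bkap,\Omega)$ for the same element after $\bkap$ is added to both
$\bq_a$ and $\bq_b$, and $\Omega$ to the frequency $\omega$. The specific
intensity is the mean Wigner distribution of the field \cite{Ryzhik}, so that
\begin{align}
 C_{ba}(\bkap,\Omega)&\equiv
 \overline{S_{ba}(\tfrac{\bkap}{2},\tfrac{\Omega}{2})\,
 S^*_{ba}(-\tfrac{\bkap}{2},-\tfrac{\Omega}{2})}\nonumber\\
 &=\int d\brho\,dt\,P_{ba}(\brho,t)\,e^{i\Omega t-i\bkap\cdot\brho}.
 \label{eq:C}
\end{align}
The bar denotes the ensemble average, and $P_{ba}$ is the probability density
for leaving in channel $b$ with displacement $\brho$ and delay $t$. The
dependence on $\bkap$ is the angular memory effect \cite{Feng, Osnabrugge}.
Differentiation at $\bkap=0$, $\Omega=0$ gives
\begin{subequations}\label{eq:moments}
\begin{align}
 \avg{t}_a&=\sum_b\overline{T\,\partial_\omega\phi},\\
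 \avg{\brho}_a&=-\sum_b\overline{T\,\nabla_{\bkap}\phi},\\
 \avg{\rho^2}_a&=-\sum_b\nabla^2_{\bkap}C_{ba}.
\end{align}
\end{subequations}
Any function of the channels, such as $\Delta\bq$, can be inserted in these
sums. The first line contains the weighted delay time of Refs.\
\cite{Tiggelen, VLL}, and the second is its counterpart for a tilt. Equations
\eqref{eq:moments} do not assume Gaussian field statistics, which are known to
fail in thin samples \cite{VLL}.

\subsection{Two exact sum rules}\label{sec:rules}

We define $\beta\equiv\ell/k$ and follow the vector
\begin{equation}
 \bM=\brho+\beta(\bq-\bq_a)
\end{equation}
along a path. It starts at zero. A surface does not change it, whether the
photon is reflected or refracted.

We need to know how a collision acts on vectors and tensors. The mean of such a
quantity after a collision is linear in the Stokes parameters before it. Under
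rotations about $\bu$, the parameters $I=1$ and $V$ are invariant, whereas
$(Q,U)$ has azimuthal order two. A vector has components of order zero and one
only. Its mean after the collision is therefore parallel to $\bu$ and
independent of $(Q,U)$. It is also independent of $V$, which changes sign under
reflection in a plane containing $\bu$. Hence $\bu^+=g\bu$ for every state of
polarization, and
\begin{equation}
 \cL\bM=\up+\ell(g-1)\up/\ell_s=0 .\label{eq:LM}
\end{equation}
Equation \eqref{eq:balance} now yields the first sum rule,
\begin{equation}
 \avg{\brho}_a=-\beta\avg{\Delta\bq}_a .\label{eq:rule1}
\end{equation}
For every incident beam, the centroid of the outgoing light is displaced in
proportion to the transverse momentum given to the sample. The coefficient is a
bulk property.

Next we take $F=M^2$. The terms in $\cL M^2$ that are linear in $\bM$ cancel by
Eq.\ \eqref{eq:LM}. What remains is the mean square jump of $\bM$ per unit
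length,
\begin{equation}
 \cL M^2=\frac{\ell^2}{\ell_s}
 \left[(u_\perp^2)^++(1-2g)u_\perp^2\right].\label{eq:LM2}
\end{equation}
To evaluate it we introduce the symmetric traceless tensors
\begin{equation}
 A_1=\tfrac13\mathbf{1}-\bu\bu,\qquad
 A_2=\mathrm{Re}\,\sigma-\tfrac12(\mathbf{1}-\bu\bu).
\end{equation}
The entries of $A_2$ are given by $Q$ and $U$. By the symmetry argument above,
the part of $A_i^+$ of order zero is a constant times $A_1$, and the part of
order one vanishes. The part of order two is a constant times $A_2$, because
reflection symmetry forbids a rotation of $(Q,U)$. Consequently
$A_i^+=\sum_jG_{ij}A_j$ with a constant $2\times2$ matrix $G$. Assumption (i)
says that $G^n\to0$, so $G-1$ is invertible.

The $zz$ components of the two tensors are
\begin{equation}
 Y_1=\frac{q^2}{k^2}-\frac23,\qquad
 Y_2=\frac{q^2}{k^2}\left(f-\frac12\right),
\end{equation}
where $f$ is the fraction of the power that is $p$ polarized. A surface
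conserves $q$, and it conserves the $s$ and $p$ powers separately. It therefore
conserves the mean of $\bY=(Y_1,Y_2)$. Equation \eqref{eq:LM2} becomes
\begin{equation}
 \cL M^2=\tfrac43\ell+(\ell^2/\ell_s)\,\mathbf{e}\cdot\bY ,
\end{equation}
with $\mathbf{e}=(G_{11}+1-2g,\,G_{12})$. Since $\cL\bY=(G-1)\bY/\ell_s$, we
have
\begin{equation}
 \cL\left[M^2-\ell^2\,\mathbf{e}\cdot(G-1)^{-1}\bY\right]=\tfrac43\ell .
\end{equation}
The right-hand side is a constant, and $\frac43\ell\avg{s}_a=4D\avg{t}_a$.
Equation \eqref{eq:balance} thus gives the second sum rule,
\begin{align}
 \avg{|\brho+\beta\Delta\bq|^2}_a=4D\avg{t}_a
 &+c_1\avg{\Delta(q^2)}_a\nonumber\\
 &+c_2\avg{\Delta(q^2f)}_a ,\label{eq:rule2}
\end{align}
where $c_1$ and $c_2$ are combinations of $\beta$, $g$ and $G$. None of the
coefficients in Eqs.\ \eqref{eq:rule1} and \eqref{eq:rule2} depends on the
thickness, the surfaces or the incident channel.

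\subsection{A closed formula for the diffusion constant}\label{sec:closed}

Brackets without a subscript denote an additional average over incident
channels. We call the illumination \emph{balanced} if
\begin{equation}
 \avg{\Delta(q^2)}=\avg{\Delta(q^2f)}=0 .\label{eq:balanced}
\end{equation}
This condition involves mean intensities only. When it holds, the unknown
constants $c_1$ and $c_2$ drop out and
\begin{equation}
 D=\frac{\avg{|\brho+\beta\Delta\bq|^2}}{4\avg{t}} .\label{eq:Dbeta}
\end{equation}

Diffuse illumination, with equal power in all channels on both sides, is
balanced. Indeed, a lossless reciprocal sample then emits equal power in all
channels. Multiplying Eq.\ \eqref{eq:rule1} by $\bq_a$ and using
$\avg{q_b^2}=\avg{q_a^2}$, we obtain
\begin{equation}
 \beta=\frac{2\avg{\brho\cdot\bq_a}}{\avg{|\Delta\bq|^2}} .\label{eq:beta}
\end{equation}
By reciprocity a path and its reverse have equal weight after summation over
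polarizations. The distribution is thus invariant under
\begin{equation}
 (\bq_a,\bq_b,\brho)\to(-\bq_b,-\bq_a,-\brho),\label{eq:reciprocity}
\end{equation}
and it follows that $\avg{\brho\cdot\Delta\bq}=0$. Expanding the square in Eq.\
\eqref{eq:Dbeta} and inserting Eq.\ \eqref{eq:beta} proves Eq.\
\eqref{eq:main}. A factor common to all intensities cancels from this formula,
so no absolute calibration is needed.

It is not necessary to measure phases for every incident channel. Consider the
points $(\avg{\Delta(q^2)}_a,\avg{\Delta(q^2f)}_a)$ in the plane, for all
channels that couple into the slab. Their average is zero, because diffuse
illumination is balanced and the other channels contribute nothing. The origin
therefore lies in their convex hull. By Carath\'eodory's theorem, some mixture
of \emph{at most three beams} is balanced. At least one of these beams has
$\avg{\Delta\bq}_a\ne0$. Otherwise each would have
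$\avg{\Delta(q^2)}_a=\avg{|\Delta\bq|^2}_a>0$, in contradiction with Eq.\
\eqref{eq:balanced}. That beam gives $\beta$ through Eq.\ \eqref{eq:rule1}, and
Eq.\ \eqref{eq:Dbeta} then gives $D$.

If $L$ is known, the remaining parameters can be separated with the help of the
path length invariance \cite{Blanco, Pierrat, Savo}. Let $k_1$ and $k_2$ be the
wave numbers outside the slab. In suitable units, diffuse illumination supplies
a power $k_1^2+k_2^2$ per unit area and maintains a uniform energy density
$4k^2/v$. Hence $\avg{t}=4k^2L/[v(k_1^2+k_2^2)]$. Together with $D=v\beta k/3$
this gives
\begin{equation}
 k^3=\frac{3D\avg{t}(k_1^2+k_2^2)}{4\beta L},\quad
 \ell=\beta k,\quad v=\frac{3D}{\ell}.\label{eq:all}
\end{equation}
The effective index and the parameter $k\ell$ are thus obtained without an
effective-medium model.

Uniform absorption at a rate $1/\tau_a$ multiplies $P_{ba}$ by $e^{-t/\tau_a}$.
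A calibrated broadband measurement yields $P_{ba}$ as a function of $t$. The
sum $\sum_b\int P_{ba}e^{\nu t}d\brho\,dt$ increases strictly with $\nu$ and
equals one at $\nu=1/\tau_a$. This fixes $\tau_a$, after which all our formulas
apply to $P_{ba}e^{t/\tau_a}$.

\subsection{Anisotropic diffusion}\label{sec:tensor}

We now drop rotational symmetry and consider scalar waves. The velocity
$\mathbf{v}(\bu)$ and the collision rates $W(\bu\to\bu')$ may depend on
direction in any bounded way. It is convenient to count changes per unit time,
so that $\cL=\mathbf{v}\cdot\nabla+\cK$ with
\begin{equation}
 \cK F(\bu)=\int d\bu'\,W(\bu\to\bu')\,[F(\bu')-F(\bu)].
\end{equation}
We assume that in the bulk the direction relaxes exponentially, uniformly in
its initial value, to an equilibrium distribution with zero mean velocity. For
a bounded function $F$ with equilibrium average $[F]_{\rm eq}=0$, the integral
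$\int_0^\infty e^{t\cK}F\,dt$ then converges to a bounded solution $X$ of
$\cK X=-F$. Define $\chi_i$ by $\cK\chi_i=-v_i$. The bulk diffusion tensor is
the time integral of the velocity autocorrelation,
\begin{equation}
 D_{ij}=\tfrac12[v_i\chi_j+v_j\chi_i]_{\rm eq}.
\end{equation}

Let $\mathbf{r}$ be the displacement and $M_i=r_i+\chi_i(\bu)-\chi_i(\bu_a)$.
Then $\cL M_i=0$ and
\begin{equation}
 \cL(M_iM_j)=\cK(\chi_i\chi_j)+v_i\chi_j+v_j\chi_i .
\end{equation}
The equilibrium average of the right-hand side is $2D_{ij}$. There is therefore
a bounded function $\zeta_{ij}(\bu)$ for which
$\cL(M_iM_j+\zeta_{ij})=2D_{ij}$.

Suppose that the medium is statistically symmetric under $z\to-z$, and that
each $\bq$ belongs to at most one mirror pair of directions. For
$i,j\in\{x,y\}$ the functions $\chi_i$ and $\zeta_{ij}$ then depend on $\bq$
only, and flat surfaces conserve them. Equation \eqref{eq:balance} gives
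\begin{equation}
 \chi_i(\bq_a)-\avg{\chi_i(\bq_b)}_a=\avg{\rho_i}_a .\label{eq:cell}
\end{equation}
Under diffuse illumination $\bq_a$ and $\bq_b$ have the same distribution.
Hence $\avg{\Delta\zeta_{ij}}=0$ and
\begin{equation}
 D_{ij}=\frac{\avg{(\rho_i+\Delta\chi_i)(\rho_j+\Delta\chi_j)}}{2\avg{t}} .
 \label{eq:tensor}
\end{equation}

No model is needed to find $\chi_i$, because Eq.\ \eqref{eq:cell} is a linear
equation whose kernel and right-hand side are both measured. We have just shown
that it has a bounded solution. The difference $H$ of two such solutions obeys
$\avg{H(\bq_b)}_a=H(\bq_a)$, so that
\begin{equation}
 \avg{(\Delta H)^2}=\avg{H(\bq_b)^2}-\avg{H(\bq_a)^2}=0 .
\end{equation}
Every bounded solution therefore gives the same, exact, in-plane tensor.

If the slab is index matched, the surfaces conserve $\bu$ itself. The argument
then applies to all three components, with $\bq$ replaced by $\bu$ and with
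$r_z=0$ or $\pm L$. In that case Eq.\ \eqref{eq:tensor} gives all six elements
of the tensor, and mirror symmetry is not required.

\subsection{Rough surfaces and detection in transmission}\label{sec:trans}

The sum rules require flat surfaces and collection of all outgoing light. We
now show what remains when both conditions are given up. We consider scalar
waves in a medium that obeys (i) and (iii). Each surface may redistribute the
light over angles by any local, reciprocal, passive law. The source illuminates
one side with a bounded angular distribution, and the detector accepts some
range of angles on the other side. Surfaces, source and detector are symmetric
about the $z$ axis and independent of $L$, and both source and detector couple
to the medium. For the average $\avg{\:}_T$ over the detected light we will
prove that, as $L\to\infty$,
\begin{equation}
 \frac{\avg{\rho^2}_T}{4\avg{t}_T}=D\left[1+O(\ell^2/L^2)\right].
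 \label{eq:second}
\end{equation}
The leading term is familiar from diffusion theory \cite{Page, Cherroret}. The
content of Eq.\ \eqref{eq:second} is that no term of order $\ell/L$ arises. The
proof uses weighted energy estimates of the kind developed for the Milne
problem \cite{BLP, Bardos}.

\paragraph{Moment equations.}
We set $\ell=1$. Let $(\varphi,\varphi')$ be the angular average of a product
and $\norm{\varphi}$ the associated norm. The signs $\lesssim$ and $\asymp$
hide constants independent of $L$. The collision operator $\cC$ is bounded and
symmetric. On spherical harmonics of degree $n$ it has the eigenvalue
$1/\ell_n=(1-g_n)/\ell_s$, where $g_n$ are the Legendre moments of the phase
function. Since the phase function is bounded,
$\gamma\equiv\frac59\inf_{n\ge1}\ell_n^{-1}$ is positive.

Let $\psi(z,\mu)$ be the intensity integrated over $\brho$ and $t$, and $\mom$
its first moment with respect to $\brho$. Let $h(z,\mu)$ be the probability
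that a photon will be detected. These functions satisfy
\begin{subequations}
\begin{align}
 (\mu\partial_z+\cC)\psi&=0,\qquad(-\mu\partial_z+\cC)h=0,\\
 (\mu\partial_z+\cC)\mom&=\up\psi .
\end{align}
\end{subequations}
We scale the source so that $0\le\psi\le1$. The detected signal is
$T_d=(\mu h,\psi)$ at any $z$. The moments with respect to $\rho^2$ and $t$
obey the same equation as $\mom$, with sources $2\up\cdot\mom$ and $\psi/v$.
Pairing these equations with $h$ gives
\begin{align}
 vT_d\avg{t}_T&=\int_0^L(h,\psi)\,dz,\label{eq:tT}\\
 T_d\avg{\rho^2-4Dt}_T&=2\int_0^L(h,\up\cdot\mom-\tfrac23\psi)\,dz .
 \label{eq:diff}
\end{align}
The internal reflection operator $\cR$ of either surface does not increase the
flux, and by reciprocity $\cR1\le1$. The Cauchy-Schwarz inequality gives
$(\cR\varphi)^2\le\cR(\varphi^2)$, and so
\begin{equation}
 \int|\mu|(\cR\varphi)^2d\bu\le\int|\mu|\varphi^2d\bu .\label{eq:passive}
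\end{equation}

\paragraph{A weighted estimate.}
Define
\begin{equation}
 w(z)=\min\{e^{\gamma z/2},\,L^2e^{\gamma(L-z)/2}\}
\end{equation}
and $N[\varphi]^2=\int_0^Lw\norm{\varphi}^2dz$. For large $L$ we have $w(0)=1$,
$w(L)=L^2$, and $w\ge L^2$ on $[L-1,L]$. Moreover,
\begin{equation}
 w(z)w(L-z)\ge L^2,\qquad\int_0^L\frac{(1+z)^2}{w}dz\lesssim1 .\label{eq:w}
\end{equation}
Suppose that $(\mu\partial_z+\cC)\varphi=\xi$ and that
$(\varphi,\cC\varphi)\ge\gamma\norm{\varphi}^2$ at each $z$. Put
$B=(\mu\varphi,\varphi)$. Since $|w'|\le\gamma w/2$, we find
$(wB)'\le-\gamma w\norm{\varphi}^2+2w\norm{\xi}^2/\gamma$, and therefore
\begin{equation}
 \gamma N[\varphi]^2\le B(0)-L^2B(L)+2N[\xi]^2/\gamma .\label{eq:energy}
\end{equation}
Integrating $\partial_z(\mu\varphi)=\xi-\cC\varphi$ over the first and the last
unit interval also gives
\begin{equation}
 \norm{\mu\varphi(0)}+L\norm{\mu\varphi(L)}\lesssim N[\varphi]+N[\xi].
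 \label{eq:trace}
\end{equation}

\paragraph{The intensity.}
The flux $J=(\mu,\psi)\ge0$ is constant. The function $\psi_0=3(\mu^2,\psi)$
has slope $-3J$ and lies between 0 and 1, so $J\le1/(3L)$. Write
\begin{equation}
 \psi=\psi_0+3J\mu+\tilde\psi .\label{eq:split}
\end{equation}
The remainder $\tilde\psi$ solves the homogeneous equation and is orthogonal to
$\mu$ and $\mu^2$. Its angular mean $\bar\psi$ therefore equals
$(1-3\mu^2,\tilde\psi-\bar\psi)$, which implies
$\bar\psi^2\le\frac45\Vert\tilde\psi-\bar\psi\Vert^2$. Hence
$(\tilde\psi,\cC\tilde\psi)\ge\gamma\Vert\tilde\psi\Vert^2$, and Eq.\
\eqref{eq:energy} applies.

Here $B(0)\lesssim1$ because $\psi$ is bounded. At $z=L$ we have
$B=(\mu\psi,\psi)-2J\psi_0$, and the first term is nonnegative by Eq.\
\eqref{eq:passive}. Thus $N[\tilde\psi]^2\lesssim1+L\psi_0(L)$. On the other
hand, $J=\frac12\int_0^1\mu(1-R)\psi(L,\mu)d\mu$, where the total reflectivity
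$R(\mu)$ is not identically one. Inserting Eq.\ \eqref{eq:split} and using Eq.\
\eqref{eq:trace} gives $L\psi_0(L)\lesssim1+N[\tilde\psi]$. Together these
inequalities imply
\begin{equation}
 N[\tilde\psi]\lesssim1,\qquad\psi_0(z)\lesssim(1+L-z)/L .\label{eq:psi}
\end{equation}
The injected light keeps $\psi_0(0)$ above a positive constant, so
$J\asymp1/L$.

By reciprocity $h$ solves the same problem with the sides exchanged. Thus
$h=h_0+3J'\mu+\tilde h$, where $h_0$ has slope $3J'\asymp1/L$ and
\begin{equation}
 \int_0^Lw(L-z)\Vert\tilde h\Vert^2dz\lesssim1,\qquad h_0\lesssim(1+z)/L .
 \label{eq:h}
\end{equation}
We have $T_d=Jh_0+J'\psi_0+(\mu\tilde h,\tilde\psi)$. Averaged over a unit
interval at the center of the slab, the last term is exponentially small, so
$T_d\asymp1/L$. The integral in Eq.\ \eqref{eq:tT} equals
$\int h_0\psi_0\,dz+O(1)\asymp L$. Consequently $v\avg{t}_T\asymp L^2$.

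\paragraph{The first moment.}
The function $\mu\up$ is a harmonic of degree two. Substitution then shows that
\begin{equation}
 \mom=\up\psi_0+6\ell_2J\mu\up+\tilde\mom
\end{equation}
with $(\mu\partial_z+\cC)\tilde\mom=\up\tilde\psi$. By azimuthal symmetry
$\tilde\mom$ has zero angular mean, so Eq.\ \eqref{eq:energy} applies again. At
the surfaces $\tilde\mom_{\rm in}=\cR\tilde\mom_{\rm out}+\mathbf{b}$, where
Eq.\ \eqref{eq:psi} gives $\sup|\mathbf{b}|\lesssim1$ at $z=0$ and
$\sup|\mathbf{b}|\lesssim1/L$ at $z=L$. Equation \eqref{eq:passive} yields
\begin{equation}
 B(0)-L^2B(L)\lesssim1+\norm{\mu\tilde\mom(0)}+L\norm{\mu\tilde\mom(L)} .
\end{equation}
The norm $N[\tilde\mom]$ is finite by assumption (iii). Equations
\eqref{eq:energy} and \eqref{eq:trace} give
$N[\tilde\mom]^2\lesssim1+N[\tilde\mom]$, and so $N[\tilde\mom]\lesssim1$.

\paragraph{The error.}
In Eq.\ \eqref{eq:diff} we write $\up\cdot\mom-\frac23\psi=Z_0+\tilde Z$, with
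\begin{subequations}
\begin{align}
 Z_0&=(u_\perp^2-\tfrac23)\psi_0+J\mu(6\ell_2u_\perp^2-2),\\
 \tilde Z&=\up\cdot\tilde\mom-\tfrac23\tilde\psi .
\end{align}
\end{subequations}
Equations \eqref{eq:w} and \eqref{eq:h} give
$\int\norm{h}^2w^{-1}dz\lesssim L^{-2}$. Since $N[\tilde Z]\lesssim1$, the
contribution of $\tilde Z$ is $O(1/L)$. The function $Z_0$ has zero angular
mean, so $(h_0,Z_0)=0$. Its first term is even in $\mu$, so
$\int(3J'\mu,Z_0)dz=O(JJ'L)=O(1/L)$. Finally, Eqs.\ \eqref{eq:w} and
\eqref{eq:psi} give $\int\norm{Z_0}^2w(L-z)^{-1}dz\lesssim L^{-2}$, so that
$\int(\tilde h,Z_0)dz=O(1/L)$ by Eq.\ \eqref{eq:h}.

Dividing by $T_d$ gives $\avg{\rho^2-4Dt}_T=O(1)$. Since
$v\avg{t}_T\asymp L^2$, Eq.\ \eqref{eq:second} is proved.

\subsection{Four ways of obtaining the diffusion constant}

The preceding sections provide four methods. None of them uses the thickness,
an extrapolation length or a model of the source.

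\begin{description}
 \item[Method I] The moments \eqref{eq:moments} are averaged over all incident
 channels and inserted in Eq.\ \eqref{eq:main}. The result is exact.

 \item[Method II] At most three beams and their weights are chosen, from
 intensity measurements, to satisfy Eq.\ \eqref{eq:balanced}. Equations
 \eqref{eq:rule1} and \eqref{eq:Dbeta} then give $D$ exactly.

 \item[Method III] For an anisotropic medium, Eq.\ \eqref{eq:cell} is solved
 with the measured kernel. Equation \eqref{eq:tensor} gives the in-plane
 tensor, or the full tensor if the slab is index matched.

 \item[Method IV] For a thick sample, possibly rough, Eq.\ \eqref{eq:second} is
 applied to the transmitted light within any fixed range of angles.
\end{description}

\section{Proposed experiment}\label{sec:experiment}

The required data are elements of the scattering matrix at neighboring
frequencies and tilts. They can be recorded by combining a tunable or pulsed
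source, as in Ref.\ \cite{VLL}, with the multichannel field detection used for
transmission matrices \cite{Popoff}. The channels may be illuminated one at a
time and the averages formed afterwards. The reference planes must be placed at
the slab surfaces, and the known phase acquired in a substrate must be removed.
The field of view must contain the whole diffuse spot.

The main cost of Methods I--III is that all outgoing angles have to be
collected. The freedom in assumption (ii) helps here. A lossless mirror behind
the sample is an admissible surface, so the measurement can be made from one
side. A flat coating that totally reflects all angles outside the aperture of
the objective is admissible too.

Equation \eqref{eq:rule1} provides a test of the assumptions. The vectors
$\avg{\brho}_a$ and $\avg{\Delta\bq}_a$ must be antiparallel, with one and the
same ratio for every angle, polarization and side of incidence.

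\section{Results}\label{sec:results}

\subsection{A nearly transparent slab}

We first check Eq.\ \eqref{eq:main} where diffusion theory fails completely, in
an index-matched slab with $L\ll\ell_s$. The incident directions have weight
$2\mu\,d\mu$, and $\avg{t}=2L/v$. To leading order in $L$, the displacement is
that of the unscattered light,
\begin{equation}
 \avg{\brho\cdot\bq_a}=k\int_0^12\mu\,\frac{L(1-\mu^2)}{\mu}\,d\mu=\frac43kL .
\end{equation}
A fraction $2L/\ell_s$ of the light is scattered once, with mean square
momentum transfer $\frac43(1-g)k^2$. Thus $\avg{|\Delta\bq|^2}=8k^2L/(3\ell)$.
The term $\avg{\rho^2}$ is of order $L^2\ln(\ell_s/L)$ and is negligible.
Equation \eqref{eq:main} returns $(v/8L)(8L\ell/3)=v\ell/3$, as it should. In
this limit the entire result comes from the second term of Eq.\
\eqref{eq:main}, which has no counterpart in diffusion theory.

\subsection{A model that is solvable at every thickness}

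Let light travel along the eight directions $(\pm1,\pm1,\pm1)/\sqrt3$, with a
new direction drawn at random in each collision. Both surfaces have
reflectivity $R$. This model is covered by Section \ref{sec:tensor} with
$\chi_i=\ell u_i$, but its moments can also be calculated directly. We
normalize to the light that enters the slab.

Let $\Pi(s)$ be the probability that a ray would still be inside after a length
$s$ if there were no collisions. With $b=\sqrt3L/\ell$, the mean path length
and the probability of at least one collision are
\begin{subequations}
\begin{align}
 \avg{s}&=\int_0^\infty\Pi\,ds=\frac{b\ell}{1-R},\\
 p&=\frac1\ell\int_0^\infty e^{-s/\ell}\,\Pi\,ds=\frac{1-e^{-b}}{1-Re^{-b}} .
\end{align}
\end{subequations}
The first flight has mean length $\ell p$ and mean square length
$2\int se^{-s/\ell}\,\Pi\,ds$. Later flights start uniformly along the rays
with density $1/\ell$. Their squared lengths add up on average to
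$2\int[\ell-(\ell+s)e^{-s/\ell}]\,\Pi\,ds$. The transverse directions of
different flights are independent, and $u_\perp^2=\frac23$. Therefore
\begin{subequations}
\begin{align}
 \avg{\rho^2}&=\tfrac43\left(\ell\avg{s}-\ell^2p\right),\\
 \avg{\brho\cdot\bq_a}&=\tfrac23k\ell p,\qquad
 \avg{|\Delta\bq|^2}=\tfrac43k^2p .
\end{align}
\end{subequations}
The second term in Eq.\ \eqref{eq:main} equals $\frac43\ell^2p$, and we recover
$D=v\ell/3$ for all $L$ and $R$. The spread alone would give
\begin{equation}
 \frac{\avg{\rho^2}}{4\avg{t}}=D\left[1-\frac{(1-R)p}{b}\right].
\end{equation}
For $R=0$ this value is too low by $6\%$ at $L=10\ell$ and by $36\%$ at
$L=1.5\ell$, which is about the thickness of the thinnest sample in Ref.\
\cite{VLL}.

\subsection{Comparison with existing methods}

The methods of Ref.\ \cite{VLL} measure, to leading order, a time proportional
to $L_e^2/D$. Here $L_e$ is the thickness plus the two extrapolation lengths.
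An error $\delta L_e$ changes $D$ by a fraction $2\delta L_e/L_e$, which is of
first order in $1/L$. This error is common to all five methods, so their mutual
agreement does not expose it. Method IV also uses transmitted light only, and
has no error of this order.

The late-time spreading rate was found numerically to be within about $2\%$ of
its bulk value at $L=10\ell$, and to deviate strongly at $L=\ell$
\cite{Pattelli-thin}. The cause identified there is that light which survives
for a long time in a thin slab is a biased selection of paths. Methods I--III
count every path once, so no such bias arises. They need more angular
information than a look-up table \cite{Mazzamuto}. In return they assume no
particular phase function or reflection law, and with Eq.\ \eqref{eq:all} the
effective index becomes a result of the measurement.

\section{Conclusion}\label{sec:conclusion}

The light that leaves a flat scattering slab obeys two exact sum rules, Eqs.\
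\eqref{eq:rule1} and \eqref{eq:rule2}, whose coefficients are properties of the
bulk. Solving them gives the diffusion constant in closed form from the
frequency and tilt derivatives of the scattered field. The formula holds from
the ballistic to the diffusive regime, for polarized light, for anisotropic
scattering and for unknown internal reflection.

For scalar waves we obtained two extensions. The diffusion tensor of an
anisotropic medium follows from a linear equation with measured coefficients.
For rough samples observed in transmission, the ratio of transverse spread to
delay gives $D$ with a relative error of order $\ell^2/L^2$; we did not
evaluate the prefactor of this error.

Interference corrections to radiative transfer are outside our treatment. Since
classical transport in a homogeneous slab with flat surfaces leaves no
thickness dependence in Eq.\ \eqref{eq:main}, the formula offers a clean
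reference against which such corrections can be sought.

\end{document}
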